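\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\pf}{\mathcal L}
\newcommand{\mL}{\mathbf L}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The range of real analyticity for random exponential maps]{The full range of real analyticity for random dynamics of exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
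Consider random compositions of the maps $\eta e^z$, with $\eta$ uniformly distributed in a disk $\D(a,r)$. Mayer, Urba\'nski and Zdunik showed that the dimension of the radial Julia set is real-analytic in $(a,r)$ for suitable $a>0$ and small $r$. We determine its regularity for all $a\ge0$ and $r>0$. In the region $a+r<1/e$ it is analytic except on the line $r=a$, where it is $C^2$ but not $C^{2+\e}$. At $a+r=1/e$ it jumps from a value at most $3/2$ to the constant $2$.

Analyticity comes from a general theorem on hyperbolic random entire functions of balanced growth, in which the fiberwise Julia sets may lie arbitrarily far from the origin.
\end{abstract}

\maketitle

\section{Introduction}

Ruelle \cite{Ru} used Bowen's Formula \cite{Bo} to prove that the dimension of a hyperbolic rational Julia set varies real-analytically. For transcendental functions the corresponding statement concerns the radial Julia set. It was obtained for exponential maps in \cite{UZ04} and for functions of balanced growth in \cite{MU08}, and it fails for some hyperbolic entire functions \cite{MZ}. Random repellers were treated by Rugh \cite{Rugh}, and random transcendental functions by Mayer, Urba\'nski and Zdunik \cite{MUZ}, who built on \cite{MU18}.

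For a sequence of entire functions $f_1,f_2,\dots$ put $F_n=f_n\circ\dots\circ f_1$. The Julia set $\J$ is the set of non-normality of $(F_n)$, and the radial Julia set is
$$\J_r=\{z\in\J:\ \liminf_{n\to\infty}|F_n(z)|<\infty\}.$$
Let $f_n(z)=f_{\eta_n}(z)=\eta_ne^z$, where the $\eta_n$ are independent and uniformly distributed in $\D(a,r)$. The Hausdorff dimension $\HD(\J_r)$ is almost surely a constant $h(a,r)$ (Lemma \ref{const}). Theorem 1.1 of \cite{MUZ} states that $h$ is real-analytic for $\frac1{3e}<a<\frac2{3e}$ and $0<r<r_{max}$, where $r_{max}$ is sufficiently small. Our first result covers all $a\geq0$ and all radii.

\begin{thm}\label{A}
Let $a\ge0$ and $r>0$.
\begin{enumerate}
\item If $a+r<1/e$ and $r\ne a$, then $h$ is real-analytic near $(a,r)$.
\item If $a+r<1/e$ and $r=a$, then $h$ is $C^2$ near $(a,r)$, but $\partial_r^2h$ is not H\"older continuous in $r$ at this point.
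\item If $a+r\le1/e$, then $h(a,r)\le3/2$. If $a+r>1/e$, then $h(a,r)=2$.
\end{enumerate}
In particular, for $0<a<1/e$ the optimal value of $r_{max}$ is $\min\{a,\frac1e-a\}$.
\end{thm}

There is a more precise version for complex centers. Let $\Gamma_{a,r}$ be the semigroup generated by the maps $f_\eta$, $\eta\in\D(a,r)$. Define the critical radius $r_c(a)$ to be the supremum of all $r$ such that the $\Gamma_{a,r}$-orbit of $0$ is bounded, with $\sup\emptyset=0$. A related bifurcation radius for quadratic polynomials is studied in \cite{Wa}.

\begin{thm}\label{B}
Let $a\in\C$ and $r>0$.
\begin{enumerate}
\item If $r<r_c(a)$, then $h(a,r)\in(1,2)$ is the zero of the expected pressure $t\mapsto P(a,r,t)$. If moreover $r\neq|a|$, then $h$ is real-analytic near $(a,r)$.
\item If $0<|a|<r_c(a)$, then $h$ is $C^2$ near $(a,|a|)$. With $h_0=h(a,|a|)$ and $\chi=-\partial_tP(a,|a|,h_0)>0$ we have, as $s\to0$,
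\begin{equation}\label{sing}
\partial_r^2h(a,|a|+s)-\partial_r^2h(a,|a|)\sim\frac{h_0-1}{\chi|a|^2}\,\frac{\sgn s}{\log(1/|s|)}.
\end{equation}
\item Suppose that $r>r_c(a)$, and that $r\ge|a|$ or $\D(a,r)$ meets $(1/e,\infty)$. Then almost surely $\J=\C$ and $\J_r$ has full Lebesgue measure.
\end{enumerate}
\end{thm}

For $r<\min\{|a|,r_c(a)\}$ analyticity is within the scope of the general result \cite[Theorem 9.11]{MUZ}. For $r\ge|a|$ it is not. That theorem requires all fiberwise Julia sets to meet a fixed disk, and the characteristic functions to have a common lower bound. Both conditions fail when $\eta$ comes arbitrarily close to $0$. We remove them for the following class of functions.

Fix a compact set $K$ with connected complement $\Om$, and numbers $\e_0,\alpha>0$, $\kappa\ge1$. Put
$$\Om^+=\{z:\operatorname{dist}(z,\Om)<\e_0\},\qquad \Om^-=\{z:\operatorname{dist}(z,K)\ge\e_0\},$$
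and assume $0\notin\overline{\Om^+}$. Write $Df(z)=zf'(z)/f(z)$. Let $\cE$ be the class of transcendental entire functions $f$ that have no singular value in $\Om^+$ and satisfy
\begin{equation}\label{class}
f^{-1}(\Om^+)\subset\Om^-,\qquad \kappa^{-1}|z|^\alpha\le|Df(z)|\le\kappa|z|^\alpha\quad\text{on }f^{-1}(\Om^+).
\end{equation}
The first condition expresses hyperbolicity. The second is the balanced growth condition of \cite{MUZ} with $\alpha_2=1$. For instance, one such class contains $\eta e^z$ and $\eta\sin z$ for all small $\eta\neq0$.

Let $\Lambda$ be a domain in a finite-dimensional complex space. We call $(f_\la)_{\la\in\Lambda}\subset\cE$ a \emph{holomorphic family} if $(\la,z)\mapsto(\la,f_\la(z))$ is holomorphic and is a covering over $\Lambda\times\Om^+$. Thus preimages can be continued in $\la$; no bound on their speed is assumed. A \emph{holomorphic random family} consists of an ergodic measure-preserving map $\theta$ of a complete probability space $(X,\PP)$ and of holomorphic families $(f_{x,\la})_{\la\in\Lambda}$ depending measurably on $x\in X$. One composes the maps $f_j=f_{\theta^{j-1}x,\la}$. Finally, fix $R_0\ge2$ with $\{|z|\ge R_0\}\subset\Om^-$, and put
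$$w_*=R_0,\qquad R_f(w)=\min\{|z|:f(z)=w\},\qquad b(f)=1+\log^+R_f(w_*).$$

\begin{thm}\label{C}
For every holomorphic random family in $\cE$, the almost sure dimension $h_\la$ of the radial Julia set is real-analytic on $\Lambda$. More precisely, finiteness of $\E\,b(f_{x,\la})$ does not depend on $\la$, and the following holds.
\begin{enumerate}
\item If $\E\,b<\infty$, then $h_\la\in(1,2)$ is the zero of the expected pressure.
\item If $\E\,b=\infty$, then either $h_\la\equiv1$, or $\J_r$ is almost surely empty for every $\la$.
\item Suppose that $f_j=f_{x_j,\la}$, where the $x_j$ are independent with law $q_s\,d\mu$. If $\int b\,d\mu<\infty$ and $s\mapsto q_s\in L^\infty(\mu)$ is real-analytic, then the dimension is real-analytic in $(\la,s)$.
\end{enumerate}
\end{thm}

Within the class $\cE$, then, Conditions 1$'$, 2 and 4 and the bounded deformation hypothesis of \cite{MUZ} need not be assumed. The meromorphic functions treated there are not covered by Theorem \ref{C}. Also, Theorem \ref{B} is not a complete description for complex $a$: it leaves open the radius $r=r_c(a)$, and in general the range $r_c(a)<r<|a|$.

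We use the mirror extension of \cite{Rugh,MUZ}, but not the uniformly bounded normalized operators of those papers. Instead we control the logarithms of the densities in a Lipschitz seminorm, which involves no base point. Contraction comes from a coupling argument modeled on \cite{HMS}. Analytic dependence on the law has precedents in \cite{Pe,Rugh}, and the bounds $1<h<2$ for a single hyperbolic exponential map are in \cite{UZ03}. For real $\eta_n$, conditions giving $\J=\C$ were found in \cite{UZ18,Le,HY}. Our proof of Theorem \ref{B}(3) is different and uses the fact that the noise is two-dimensional.

\section{General setting}

Constants $c,C>0$ may change from line to line. They are uniform over the functions in $\cE$, and over $t$ in a compact subset of $(1,\infty)$. The cylindrical metric is $|dz|/|z|$, and $|Df|$ is the derivative in this metric. By \eqref{class}, every $f\in\cE$ maps $\C\setminus\Om^-$ into $\operatorname{int}K$. The preimages of $\Om^+$ satisfy $|z|\ge c$.

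\begin{lem}\label{metric}
There are $\gamma<1$ and a continuous function $m:\Om\to[1,\infty)$, equal to $1$ near $\infty$, such that $m(z)\le\gamma\, m(f(z))|Df(z)|$ whenever $f\in\cE$ and $f(z)\in\Om$.
\end{lem}

\begin{proof}
Let $m_0(z)|dz|/|z|$ be the hyperbolic metric of $\Om$. Then $m_0\to0$ at $\infty$. Choose $\e>0$ such that $m_0>\e$ on $\{z\in\Om^-:|z|^\alpha\le2\kappa\}$, and put $m=\max\{1,m_0/\e\}$. If $m(z)=1$, then $|Df(z)|\ge2$. Otherwise $z$ lies in a fixed compact subset of $\Om^-$. Each component of $f^{-1}(\Om)$ covers $\Om$ and omits a fixed point of $\Om\setminus\Om^-$. The Schwarz--Pick lemma therefore gives uniform expansion of the hyperbolic metric on this compact set.
\end{proof}

Let $d$ be the distance on $\Om$ defined by $m(z)|dz|/|z|$. The function $m$ is bounded on $\Om^-$, and
\begin{equation}\label{dist}
\bigl|\log|z/z'|\bigr|\le d(z,z')\ \text{ on }\Om,\qquad d(z,z')\le\bigl|\log|z/z'|\bigr|+C\ \text{ on }\Om^-.
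\end{equation}
Lifting paths shows that $\log R_f$ is $\gamma$-Lipschitz for $d$. Orbits that enter $K$ belong to the Fatou set. Along all other orbits $|DF_n|\ge c\gamma^{-n}$. By Marty's criterion, for every sequence in $\cE$,
\begin{equation}\label{rad}
\J_r=\{z:\ F_n(z)\in\Om^-\text{ for all }n\ge0,\ \liminf|F_n(z)|<\infty\}.
\end{equation}
We shall also use the following consequence of \eqref{class}. If a path in $\Om^+$ of cylindrical length $l$ is lifted by $f$ to a path from $z$ to $z'$, then
\begin{equation}\label{lift}
\bigl||z|^\alpha-|z'|^\alpha\bigr|\le\alpha\kappa\, l.
\end{equation}

\begin{lem}\label{count}
Let $f\in\cE$, $w\in\Om$ and $R=R_f(w)$.
\begin{enumerate}
\item $R^\alpha\ge c(1+|\log|w||)$ and $R\ge cR_f(w_*)$.
\item Every interval of length $C$ in $[R^\alpha,\infty)$ contains $|z|^\alpha$ for some $z\in f^{-1}(w)$.
\item The number of $z\in f^{-1}(w)$ with $|z|\le s$ is at most $Cs^\alpha$. If $s\ge2R$, it is at least $cs^\alpha$.
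\end{enumerate}
\end{lem}

\begin{proof}
Since $f(0)\in K$, integration of \eqref{class} along rays gives $\log|f(z)|\le\log R_0+\kappa|z|^\alpha/\alpha$. This proves the first inequality in (1). As $|f(0)-w|\ge\e_0$, Jensen's formula gives the upper bound in (3).

If $f(z)=w$, some point of $[0,z]$ is mapped into $\Om\cap\{|w|\le R_0\}$. Points of this set are joined to $w_*$ in $\Om^+$ by paths of bounded length. So \eqref{lift} gives the second inequality in (1).

Join $w$ to the circle of radius $\max\{|w|,R_0\}$, go once around, and return. This loop can be taken in $\Om^+$ with bounded cylindrical length. Lift it repeatedly, starting at a preimage of modulus $R$. The endpoints are distinct, because a transcendental entire function with bounded singular set is a universal covering on each component over a neighborhood of $\infty$. Hence they tend to $\infty$, and \eqref{lift} gives (2). The lower bound in (3) follows.
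\end{proof}

In logarithmic coordinates the inverse branches are $G(\zeta)=\log f^{-1}(e^\zeta)$. Put $H=\log G'$. Then
$$\re H=-\log|Df(e^G)|,\qquad |\re(H+\alpha G)|\le\log\kappa.$$
If $w=e^\zeta\in\Om$, these functions are defined on the disk about $\zeta$ of radius $c(1+|\log|w||)$. Lemma \ref{count}(1) and the Borel--Carath\'eodory inequality give
\begin{equation}\label{GH}
|G'(\zeta)|+|H'(\zeta)|\le\frac{C}{1+|\log|w||}.
\end{equation}
In a holomorphic family we obtain branches $G(\zeta,\la)$ and $H(\zeta,\la)$. A cylindrical form of bounded deformation is then automatic.

\begin{lem}\label{deform}
Let $\la_0\in\Lambda$. There are $\delta_0,C$, depending only on $\cE,\Lambda,\la_0$, such that the first and second derivatives of $G$ and $H$ are bounded by $C$ whenever $e^{\zeta_0}\in\Om$, $|\zeta-\zeta_0|<\delta_0$ and $|\la-\la_0|<\delta_0$. Consequently $R_{f_\la}\asymp R_{f_{\la'}}$ on $\Om$, with constants depending only on $\cE,\Lambda,\la,\la'$.
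\end{lem}

\begin{proof}
On a ball about $\la_0$, let $z(\la)$ and $z'(\la)$ be distinct continued preimages of $e^{\zeta_0}$. The quotient $z'/z$ omits $0$ and $1$. Let $\la_1,\la_2$ lie in the ball of half the radius. By Schottky's theorem, $|z'(\la_1)|\le2|z(\la_1)|$ implies $|z'(\la_2)|\le C|z(\la_2)|$. Counting these preimages with Lemma \ref{count}(3) gives $|z(\la_1)|\le C|z(\la_2)|$. Since also $|\partial_\zeta G|\le C$, the functions $\re G$ and $\re H$ have bounded oscillation on a fixed neighborhood of $(\zeta_0,\la_0)$. This bounds their derivatives on a smaller one.
\end{proof}

\section{Transfer operators and backward orbits}

For $t>1$ define $\pf_fg(w)=\sum_{f(z)=w}|Df(z)|^{-t}g(z)$, $w\in\Om$. By Lemma \ref{count},
\begin{equation}\label{L1}
\pf_f1(w)\asymp R_f(w)^{\alpha(1-t)}.
\end{equation}
Fix a sequence $(f_j)$ in $\cE$ and put $\rho_j=\pf_{f_j}\rho_{j-1}$. Usually $\rho_0=1$, but up to the end of Section \ref{nonaut} we allow any $\rho_0=(\pf_{f_0}1)^s$ with $0\le s\le1$.

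Let $\nabla$ be the gradient with respect to $\log w$. Along a backward orbit $w=z_n,z_{n-1},\dots,z_0$, with $f_j(z_{j-1})=z_j$, Lemma \ref{metric} and \eqref{GH} give
$$|d\log z_j/d\log w|\le C\gamma^{n-j}/(1+|\log|w||),\qquad j<n.$$
Applying \eqref{GH} to each factor of $DF_n$, and then summing over the branches, we obtain
\begin{equation}\label{grad}
\bigl|\nabla\log|DF_n(z_0)|\bigr|+|\nabla\log\rho_n(w)|\le\frac C{1+|\log|w||}.
\end{equation}
Integration yields
\begin{equation}\label{slow}
\rho_n(z)\le C\bigl(1+\bigl|\log|z/z'|\bigr|\bigr)^C\rho_n(z'),\qquad z,z'\in\Om^-.
\end{equation}

We turn backward orbits into a Markov chain with transition probabilities
$$p_j(w,z)=|Df_j(z)|^{-t}\rho_{j-1}(z)/\rho_j(w),\qquad f_j(z)=w.$$
Its expectation is denoted by $\mathsf E$. The probability of a backward path telescopes. By \eqref{grad}, its logarithm is therefore a locally $C$-Lipschitz function of the starting point, whatever the length of the path.

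Put $\xi_j=\log(|z_{j-1}|/R_{f_j}(z_j))\ge0$.

\begin{lem}\label{tail}
There is $\e_1>0$ such that $\mathsf E(e^{\e_1\xi_j}\mid z_j=w)\le C$ for all $j$ and all $w\in\Om$.
\end{lem}

\begin{proof}
Let $z^\circ$ be a preimage of $w$ of minimal modulus $R$. Lemma \ref{count}(3) and \eqref{slow} give $\rho_j(w)\ge cR^{\alpha(1-t)}\rho_{j-1}(z^\circ)$. They also show that the preimages with $k\le\xi_j<k+1$ contribute at most $C(e^kR)^{\alpha(1-t)}(k+2)^C\rho_{j-1}(z^\circ)$.
\end{proof}

Since $\log R_f$ is $\gamma$-Lipschitz, \eqref{dist} shows that any two backward orbits satisfy
\begin{align}
d(z_{j-1},z'_{j-1})&\le\gamma\, d(z_j,z'_j)+\xi_j+\xi_j'+C,\label{drift}\\
d(z_{j-1},w_*)&\le\gamma\, d(z_j,w_*)+\xi_j+Cb(f_j).\label{base}
\end{align}
The unbounded quantity $b(f_j)$ does not occur in \eqref{drift}. This is why the estimates of the next two sections are uniform.

\section{Mirror extension and contraction}

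Let $(f_{j,\la})_\la$, $j\ge0$, be holomorphic families. Fix $\la_0\in\Lambda$ and $t_0>1$. The objects $\rho_j,p_j$ now refer to $f_j=f_{j,\la_0}$ and to $t_0$. Let $\delta>0$ be small; the constants below do not depend on it. Choose $\la_j^1,\la_j^2$ within $\delta^3$ of $\la_0$, and $t\in\C$ within $\delta^3$ of $t_0$. The mirror is
$$Y=\{y=(w,\sigma)\in\Om\times\C^2:\ m(w)\|\sigma\|<\delta^2\},$$
where $\|\cdot\|$ is the maximum norm. We give it the length element $m(w)(|dw/w|+\|d\sigma\|/\delta)$. The resulting distance satisfies
$$d(w,w')\le d_Y(y,y')\le d(w,w')+2\delta.$$
Write $y_*=(w_*,0)$, and let $\Lip$ be the Lipschitz seminorm on $Y$.

Let $f_j(z)=w=e^\zeta$, and let $G,H$ be the corresponding branches. Define $\tilde y=(z,\tilde\sigma)$ by
$$\tilde\sigma^i=G(\zeta+\sigma^i,\la_j^i)-G(\zeta,\la_0),\qquad i=1,2.$$
With $G'=1/Df_j(z)$, Lemma \ref{deform} gives
$$\tilde\sigma^i=G'\sigma^i+O(\delta^3),\qquad d\tilde\sigma^i=(G'+O(\delta^2))\,d\sigma^i+O(\delta^2)\,d\zeta.$$
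We have $m(z)|G'|\le\gamma m(w)$ and $m(z)\le C$. So for small $\delta$ the branches $y\mapsto\tilde y$ map into $Y$ and contract lengths by $\gamma_1=(1+\gamma)/2$. The extended operator is
$$\mL_jg(y)=\sum_{f_j(z)=w}\exp\Bigl(\tfrac t2\bigl(H(\zeta+\sigma^1,\la^1_j)+\overline{H(\zeta+\sigma^2,\la_j^2)}\bigr)\Bigr)g(\tilde y).$$
It does not depend on the choice of logarithms. We compare it with the Markov operator $Q_jv(y)=\sum_zp_j(w,z)v(\tilde y)$.

\begin{prop}\label{contr}
There is $\vartheta_0<1$ such that $\Lip(Q_{j+k}\cdots Q_{j+1}v)\le C\vartheta_0^k\Lip v$ for all $j,k\ge0$.
\end{prop}

\begin{proof}
Join $y$ to $y'$ by a path of length at most $2s$, where $s=d_Y(y,y')$. Continuation along it pairs the backward paths of length $k$ from $y$ with those from $y'$. Paired endpoints are at distance at most $2\gamma_1^ks$. Paired probabilities satisfy $e^{-Bs}\le P_i'/P_i\le e^{Bs}$ with a uniform constant $B\geq1$.

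Couple the two chains by giving mass $\min\{P_i,P_i'\}$ to the $i$-th pair and coupling the remainder arbitrarily. The marginals of the remainder are at most $qP_i$ and $qP_i'$, where $q=1-e^{-Bs}$. By \eqref{drift} and Lemma \ref{tail}, the distance between the endpoints has integral at most $q(B+\gamma^ks)$ over the remainder, provided that $B$ was chosen large enough.

Choose $0<\beta\le1/B$ such that $\vartheta_1=(1-e^{-4B^2})(1+\beta B)<1$, and put $\omega(s)=\min\{6Bs,1+\beta s\}$. The expected $\omega$-distance between the endpoints is at most
$$W=q(1+\beta B)+(12B+1)\gamma_1^ks.$$
Fix $k$ with $(12B+1)\gamma_1^k\le\beta/4$. Then $W\le3Bs$. Moreover $W\le\vartheta_1+\beta s/4$ if $s\le4B$, and $W\le1+\beta s/2$ if $s>4B$. Hence $W\le\vartheta_2\,\omega(s)$ with a uniform $\vartheta_2<1$.

Thus blocks of length $k$ contract the seminorm $\sup|v(y)-v(y')|/\omega(d_Y(y,y'))$. It is equivalent to $\Lip$, because $\beta s\le\omega(s)\le6Bs$. Shorter blocks are bounded, since $W\le Cs$ for every $k$.
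\end{proof}

\section{Analyticity: the non-autonomous case}\label{nonaut}

Let $Z(f_1,\dots,f_n)=\pf_{f_n}\cdots\pf_{f_1}1(w_*)$, with $Z=1$ for the empty word. Put $\Delta_1(f_1)=\log Z(f_1)$ and, for $n\geq2$,
$$\Delta_n(f_1,\dots,f_n)=\log\frac{Z(f_1,\dots,f_n)\,Z(f_2,\dots,f_{n-1})}{Z(f_1,\dots,f_{n-1})\,Z(f_2,\dots,f_n)}.$$
Then $Z_n=Z(f_1,\dots,f_n)$ satisfies
\begin{equation}\label{tele}
\log Z_n=\sum_{1\le i\le j\le n}\Delta_{j-i+1}(f_i,\dots,f_j).
\end{equation}
Our main estimate allows a separate parameter at each time.

\begin{prop}\label{main}
Let $\la_0\in\Lambda$ and $t_0>1$. There are $\e,C>0$ and $\vartheta<1$ such that, for every $n$ and any $n$ holomorphic families, the function
$$(\la_1,\dots,\la_n,t)\mapsto\Delta_n(f_{1,\la_1},\dots,f_{n,\la_n})$$
of the underlying real variables extends holomorphically to the complex polydisk about $(\la_0,\dots,\la_0,t_0)$ with all radii $\e$. On this polydisk $|\Delta_n|\le C\vartheta^nb(f_{n,\la_0})$.
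\end{prop}

We first linearize one step. Consider complex functions $u(y,z)$ of $y=(w,\sigma)\in Y$ and $z\in f_j^{-1}(w)$. Let $[u]$ be the least number such that $u$ is locally $[u]$-Lipschitz in $y$ along each branch and
$$|u(y,z)-u(y,z')|\le[u]\bigl(1+\bigl|\log|z/z'|\bigr|\bigr).$$
Put $\langle u\rangle=\sum_zp_ju$. For functions on $Y$ write $\|v\|_*=\|v\|_\infty+\Lip v$.

\begin{lem}\label{nonlin}
We have $\Lip\langle u\rangle\le C[u]$. There is $\e_2>0$ such that for $[u]\le\e_2$ one can write $\sum_zp_je^u=e^{\langle u\rangle+S(u)}$, where $S(0)=0$ and
$$\|S(u)-S(u')\|_*\le C([u]+[u'])[u-u'].$$
\end{lem}

\begin{proof}
We have $|u-\langle u\rangle|\le C[u](1+\xi_j)$. Along a short path of unit speed, $\log p_j$ and $u$ have uniformly bounded derivatives. So Lemma \ref{tail} allows termwise differentiation of the series below. The derivative of $\langle u\rangle$ is $\sum p_j\bigl(\dot u+(u-\langle u\rangle)\dot p_j/p_j\bigr)=O([u])$.

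If $[u]\le4\e_2$ and $\e_2$ is small, then $\sum p_j|e^{u-\langle u\rangle}-1|\le\frac12$. Let $S(u)$ be the principal logarithm of $\sum p_je^{u-\langle u\rangle}$. Differentiating as before gives $\|S(u)\|_*\le C$.

For fixed $y$, the value $S(u)(y)$ is holomorphic in $u$ on complex lines and vanishes to second order at $0$. Schwarz's lemma, applied to values and to difference quotients, gives $\|S(u)\|_*\le C[u]^2$. Cauchy's estimate now gives the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Write the weight in $\mL_j$ as $|Df_j(z)|^{-t_0}e^{\psi}$. By Lemma \ref{deform} and \eqref{class},
$$\psi=-\alpha(t-t_0)\log|z|+O(\delta^2),\qquad[\psi]\le C\delta.$$
Also $[v(\tilde y)]\le C\Lip v$ by \eqref{dist}. Hence, when $\Lip v$ is small,
$$\mL_j(\rho_{j-1}e^v)=\rho_je^{\Psi_j(v)},\qquad\Psi_j(v)=Q_jv+\langle\psi\rangle+S(\psi+v(\tilde y)).$$

By Proposition \ref{contr}, the seminorms $\|v\|_j=\sup_{k\ge0}\vartheta_0^{-k}\Lip(Q_{j+k}\cdots Q_{j+1}v)$ are uniformly equivalent to $\Lip$. They satisfy $\|Q_jv\|_j\le\vartheta_0\|v\|_{j-1}$. Fix $\vartheta\in(\vartheta_0,1)$. By Lemma \ref{nonlin} there is $\e_3>0$ such that, for $\delta\le\e_3$,
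$$\|\Psi_j(v)-\Psi_j(v')\|_j\le\vartheta\|v-v'\|_{j-1}\quad\text{if }\|v\|_{j-1},\|v'\|_{j-1}\le\e_3.$$
For small $\delta$ we have $\|\Psi_j(0)\|_j\le C\delta\le(1-\vartheta)\e_3$. So each $\Psi_j$ maps the ball of radius $\e_3$ into the next such ball.

Let $\|v_0\|_0,\|v_0'\|_0\le\e_3$, and let $v_j,v_j'$ be their orbits under these maps. Then $u_j=v_j-v_j'$ satisfies $\Lip u_j\le C\vartheta^j$. Lemma \ref{nonlin} and \eqref{base} give
\begin{align*}
|u_n(y_*)-u_{n-1}(y_*)|&\le|Q_nu_{n-1}(y_*)-u_{n-1}(y_*)|+C\Lip u_{n-1}\\
&\le C\vartheta^nb(f_n).
\end{align*}
In terms of $A_n(g)=\log|\mL_n\cdots\mL_1g(y_*)/\mL_{n-1}\cdots\mL_1g(y_*)|$, this says that
\begin{equation}\label{An}
|A_n(\rho_0e^{v_0})-A_n(\rho_0e^{v_0'})|\le C\vartheta^nb(f_n).
\end{equation}

We next compare the initial functions $1$ and $\mL_01$. We have $\mL_01=\rho e^v$, where $\rho=\pf_{f_0}1$, $\Lip\log\rho\le C$ and $\Lip v\le C\delta$. Put $g_i=\rho^{i/k}e^{iv/k}$ for $0\le i\le k$. If $k$ is a large constant and $\delta$ is small, then \eqref{An} applies to $g_i$ and $g_{i+1}$ with $\rho_0=\rho^{i/k}$. Summing over $i$ gives
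\begin{equation}\label{An2}
|A_n(\mL_01)-A_n(1)|\le C\vartheta^nb(f_n).
\end{equation}

The weights of $\mL_j$ are $O(|z|^{-\alpha\re t})$. So $\mL_n\cdots\mL_11(y_*)$ is a normally convergent series of holomorphic functions of $t$ and of the $\la_j^1,\overline{\la_j^2}$. It has no zero, being of the form $\rho_ne^{v_n}$. For real $t$ and $\la^1_j=\la^2_j=\la_j$ it equals $Z(f_{1,\la_1},\dots,f_{n,\la_n})$.

Thus $\Delta_n$ extends holomorphically. After a shift of indices, \eqref{An2} bounds $|\re\Delta_n|$ for $n\ge2$. For $n=1$ use \eqref{L1} and $|\Psi_1(0)(y_*)|\le Cb(f_1)$. Finally, $\Delta_n$ is real at the center. The Borel--Carath\'eodory inequality on complex lines through the center bounds $|\Delta_n|$ on a polydisk of half the size.
\end{proof}

\section{Analyticity: the random case}

\begin{lem}\label{const}
For an ergodic stationary sequence of non-constant entire functions, $\HD(\J_r)$ is almost surely constant.
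\end{lem}

\begin{proof}
By Marty's criterion, the relation $z\in\J_r(f_1,f_2,\dots)$ is Borel. By Frostman's lemma, $\HD(\J_r)>s$ if and only if $\J_r$ carries a probability measure of finite $s'$-energy for some $s'>s$. This defines an analytic, hence universally measurable, set of sequences. The dimension is shift invariant, because $\J_r(f_1,f_2,\dots)=f_1^{-1}(\J_r(f_2,f_3,\dots))$.
\end{proof}

From now on $\rho_0=1$. Consider a holomorphic random family. In the next two subsections we assume that $\E\,b<\infty$, a condition independent of $\la$ by Lemma \ref{deform}. The sequence $\beta_j=\sum_{i>j}\gamma^{i-j}b(f_i)$ is then stationary and integrable. For the chain started at $z_n=w_*$, \eqref{base} and Lemma \ref{tail} give
\begin{equation}\label{tight}
\mathsf E\,\bigl(d(z_j,w_*)-C\beta_j\bigr)_+^2\le C,\qquad0\le j\le n.
\end{equation}

\subsection{Expected pressure}

\begin{prop}\label{press}
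For $t>1$, almost surely
$$\frac1n\log Z_n\longrightarrow P(\la,t):=\sum_{k\ge1}\E\,\Delta_k.$$
The expected pressure $P$ is real-analytic on $\Lambda\times(1,\infty)$, and $\partial_tP\le\log\gamma<0$. For every $\la$ it has a zero in $(1,2)$.
\end{prop}

\begin{proof}
In \eqref{tele}, apply Birkhoff's theorem to the words of each fixed length. The words of length greater than $k$ contribute at most $C\vartheta^k\sum_{j\le n}b(f_j)$. This gives the limit. The same bounds give
\begin{equation}\label{EZ}
\E\log Z_n=nP+O(1).
\end{equation}
Analyticity follows from Proposition \ref{main}. The bound on $\partial_tP$ follows from $|DF_n|\ge c\gamma^{-n}$.

Let $B\ge4$. By Lemma \ref{count}(3), the sum of $|z|^{-\alpha}$ over the preimages of $w$ with $|z|\le BR_f(w)$ is at least $c\log B$. Keep in $Z_n$ only the paths with all $\xi_j\le\log B$. On them $\sum_{j<n}\log|z_j|\le C\sum_{j\le n}(b(f_j)+\log B)$, by \eqref{base}. Therefore
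$$P(\la,t)\ge\log(c\log B)-C(t-1)(\E\,b+\log B),$$
with $c,C$ independent of $t\in(1,2]$. This is positive for large $B$ and $t$ close to $1$.

Now let $t=2$, and fix a closed disk $A\subset\Om\setminus\Om^-$. Every $f\in\cE$ maps $A\cup K$ into $K$, so the sets $F_n^{-1}(A)$ are pairwise disjoint. Let $o_n$ be the endpoint of a backward path of length $n$ from $w_*$ with all $\xi_j=0$. By \eqref{drift}, the chain started at any $z_n\in A$ ends in the annulus $S_n=\{|\log|z/o_n||\le C\}$ with probability at least $\frac12$. Changing variables, we get
$$cZ_n\le\tfrac12\int_A\rho_n\le\operatorname{area}(S_n\cap F_n^{-1}(A)),$$
where area and integral are cylindrical. In particular $Z_n\le C$. By \eqref{base}, $|\log|o_n||\le C\beta_0$, so almost surely all the $S_n$ lie in one annulus of finite area. Thus $Z_n\to0$ almost surely. Fatou's lemma gives $\E\log Z_n\to-\infty$, and \eqref{EZ} gives $P(\la,2)<0$.
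\end{proof}

\subsection{Bowen's Formula}

\begin{thm}\label{bowen}
Almost surely $\HD(\J_r)$ is the zero of $t\mapsto P(\la,t)$.
\end{thm}

\begin{proof}
Let $B(z,s)$ denote a cylindrical disk. Fix $s_0\in(0,1)$ such that $B(z,2s_0)\subset\Om$ for all $z\in\Om^-$.

Suppose that $P=P(\la,t)<0$. Cover $\Om^-\cap\{|w|\le M\}$ by finitely many disks of radius $s_0$ centered in this set. By \eqref{grad}, the $t$-th powers of the diameters of their pullbacks under $F_n$ have sum at most $C_MZ_n$. This is summable in $n$. For $M$ large enough, a given point of $\J_r$ lies in these pullbacks for infinitely many $n$. Hence $\HD(\J_r)\le t$.

Suppose that $P>0$, and fix a typical sequence. Let $\nu_n$ be the law of $z_0$ for the chain started at $z_n=w_*$. By \eqref{tight}, a subsequence converges weakly to a probability measure $\nu$. This measure is carried by points whose orbits $z_j=F_j(z)$ stay in $\Om^-$, and it satisfies \eqref{tight} for all $j$.

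Since $\beta_j=o(j)$, the Borel--Cantelli lemma gives $d(z_j,w_*)=o(j)$ for $\nu$-almost every $z$. Fatou's lemma, along a subsequence on which $\beta_j$ is bounded, gives $\liminf|z_j|<\infty$ almost everywhere. So $\nu(\J_r)=1$ by \eqref{rad}.

Fix such a point $z$, and put $r_j=|DF_j(z)|^{-1}$. Then $r_j\to0$ and $r_j/r_{j+1}=e^{o(j)}$. Let $B_j$ be the pullback of $B(z_j,s_0)$ containing $z$. By Koebe's theorem it contains $B(z,s_0r_j/4)$. Condition the chain on its position at time $j$ and use \eqref{grad}. For $n\ge j$ this gives
$$\nu_n(B_j)\le Cr_j^t/\rho_j(z_j)\le r_j^te^{-jP+o(j)}.$$
The same bound holds for $\nu$, since $B_j$ is open. For small $s$, take the largest $j$ with $s\le s_0r_j/4$. Then $\nu(B(z,s))\le s^te^{-jP+o(j)}\le s^t$. The mass distribution principle gives $\HD(\J_r)\ge t$.
\end{proof}

\subsection{The non-integrable case}

\begin{lem}\label{one}
Let $f_j\in\cE$. Suppose that there are $A<\infty$ and $w_j\in\Om$ such that $R_{f_j}(w_j)\le A|w_{j-1}|$ for all $j\geq1$, and $\liminf|w_j|<\infty$. Then $\HD(\J_r)\ge1$.
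\end{lem}

\begin{proof}
Let $0<t<1$ and let $B$ be large. Put $T_j=B|w_j|$ and $N_j=T_j^\alpha$. Let $S_j$ be the closed square with center $\log T_j$ and sides of length $8$ parallel to the axes. By \eqref{lift},
$$R_{f_j}(T_j)^\alpha\le(A|w_{j-1}|)^\alpha+C\log B\le(T_{j-1}/2)^\alpha.$$
Consider the preimages of $T_j$ with $T_{j-1}/2\le|z|\le T_{j-1}$, and their principal logarithms. The corresponding branches $G$ are univalent on $\{\re\zeta>\log R_0\}$. By Koebe's theorem they multiply distances on $S_j$ by a factor $\asymp1/N_{j-1}$. So they map $S_j$ into $S_{j-1}$. By Lemma \ref{count}(2) we can select at least $cN_{j-1}$ of them whose images have $1/N_{j-1}$-separated real projections.

These branches define a Cantor set in $S_0$. By \eqref{rad}, its image under $\exp$ lies in $\J_r$. Distribute mass equally at each step. Let $U$ be a subset of diameter $s>0$, and let $j$ be the level of the smallest piece containing $U$. The corresponding subset of $S_j$ has diameter $s'\le\min\{12,s\prod_{i<j}CN_i\}$. It meets at least two, and therefore at most $2s'N_j$, pieces of the next level. So the mass of $U$ is at most
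$$Cs'\prod_{i<j}(C/N_i)\le Cs^t\prod_{i<j}(C^2N_i^{t-1})\le Cs^t$$
if $B$ is large. Hence $\HD(\J_r)\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
If $\E\,b<\infty$, apply Proposition \ref{press}, Theorem \ref{bowen} and the Implicit Function Theorem.

Let $\E\,b=\infty$. By \eqref{L1} and Lemma \ref{count}(1), $\sup\pf_f1\le Ce^{-\alpha(t-1)b(f)}$. Hence $\frac1n\log Z_n\to-\infty$ almost surely for every $t>1$. The covering argument of Theorem \ref{bowen} gives $h_\la\le1$. Suppose that $\J_r\ne\emptyset$ for some $(x,\la)$. By Lemma \ref{deform}, the orbit of a radial point then satisfies the hypothesis of Lemma \ref{one} for $(x,\la')$, whatever $\la'$. Together with Lemma \ref{const} this proves (2).

In (3), $P=\sum_n\int\Delta_n\prod_{j\le n}q_s(x_j)\,d\mu(x_j)$. For complex $s$ near a real value we have $\|q_s\|_{L^1}\le\vartheta^{-1/2}$ and $\|q_s\|_\infty\le C$. So the $n$-th term is $O(\vartheta^{n/2})$. Thus $P$ is analytic in $(\la,s,t)$, and we conclude as before.
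\end{proof}

\section{Random exponential systems}

For $f_\eta=\eta e^z$ we have $Df_\eta(z)=z$. We write $\log\eta=-\ell+i\phi$. Then $b(f_\eta)\le C(1+|\ell|)$, which is integrable over every disk.

\subsection{Below the critical radius}

\begin{lem}\label{trap}
If $0<r<r_c(a)$, then the maps $f_\eta$ with $0\ne\eta\in\overline{\D}(a,r)$ belong to one class $\cE$, with $\alpha=\kappa=1$.
\end{lem}

\begin{proof}
Take $r<r'<r_c(a)$, and let $O$ be the closure of $\{0\}\cup\Gamma_{a,r'}(0)$. For $z\in O$ we have $e^z\D(a,r')\subset O$. By compactness, some compact neighborhood $O'$ of $O$ is mapped into $O$ by all $f_\eta$ with $\eta\in\overline\D(a,r)$. Let $K$ be the polynomial hull of $O'$. By the maximum principle, $f_\eta(K)$ lies in the hull of $O$, which is a compact subset of $\operatorname{int}K$. So \eqref{class} holds for small $\e_0$. The only singular value is $0\in\operatorname{int}K$.
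\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Apply Lemma \ref{trap} to a slightly larger disk. Theorem \ref{C}(1) gives the first assertion. If $r<|a|$, use the holomorphic family $\eta=\la_1+\la_2x$, with $x$ uniform in the unit disk $\D$ and $\la$ near $(a,r)$.

If $r>|a|$, this expression has zeros. We use instead
$$\eta=\frac{\la_1x}{1-\la_2x},\qquad x\in\D\setminus\{0\}.$$
For each $x$ this is a holomorphic function of $\la$ without zeros. For $\la_1=(r^2-|a|^2)/r$ and $\la_2=\bar a/r$, it is a M\"obius map from $\D$ onto $\D(a,r)$. The uniform law of $\eta$ corresponds to the density $(1-|\la_2|^2)^2|1-\la_2x|^{-4}$ with respect to normalized area on $\D$. This density is real-analytic in $\la_2$ as an element of $L^\infty$. So Theorem \ref{C}(3) applies.
\end{proof}

\subsection{The circle crosses the origin}

Let $(a,r,t)$ vary near $(a_0,r_0,t_0)$, where $0<r_0=|a_0|<r_c(a_0)$ and $t_0=h(a_0,r_0)$. All $\eta_j\neq0$ below lie in a fixed disk slightly larger than $\D(a_0,r_0)$. Apply Proposition \ref{main} to the families $\eta_je^{\la}e^z$, with $\la$ near $0$. By Cauchy's estimates, every derivative of $\Delta_n$ of order at most three in the variables $\ell_j,\phi_j,t$ satisfies
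\begin{equation}\label{cauchy}
|\partial\Delta_n|\le C\vartheta^n(1+|\ell_n|).
\end{equation}
Let $\mu=\mu_{a,r}$ be the uniform law on $\D(a,r)$, so that $P=\sum_n\mu^{\otimes n}(\Delta_n)$. The influence of a single map on the pressure is
$$\Phi(\eta)=\sum_{n\ge1}\sum_{j\le n}\E(\Delta_n\mid\eta_j=\eta),$$
where the conditional expectation means integration in the other variables.

\begin{lem}\label{infl}
As $\ell\to\infty$, uniformly in $\phi$ and in $(a,r,t)$,
$$\partial_\ell\Phi=\frac{1-t}{\ell}+O\Bigl(\frac1{\ell\log\ell}\Bigr),\qquad\partial_\phi\Phi=O(\ell^{-3}).$$
\end{lem}

\begin{proof}
We have $\rho_j(w)=U(\log w-\log\eta_j)$, where
$$U(z)=\sum_{k\in\mathbb Z}g(z+2\pi ik),\qquad g(z)=|z|^{-t}\rho_{j-1}(z).$$
Write $z=x+iy$. On the half-plane $x>R_0$, the function $g$ is a sum of exponentials of harmonic functions. By \eqref{grad} their Euclidean gradients are $O(1/|z|)$. So for large $x$ the derivatives of $g$ of order $k\le3$ are $O(g/x^k)$, and those of $U$ are $O(U/x^k)$.

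Since $U$ is periodic in $y$, both $\partial_yU$ and $\partial_y^2U$ vanish somewhere in each period. Hence $\partial_yU=O(U/x^3)$. The mean of $U$ over a period is
$$M(x)=\frac{x}{2\pi}\int_\R g(x(1+iv))\,dv.$$
By \eqref{grad}, $xM'/M=1-t+O(1/\log x)$. Also $U=M(1+O(1/x))$ and $\partial_xU=M'+O(M/x^2)$. Therefore
\begin{equation}\label{U}
\partial_x\log U=\frac{1-t}x+O\Bigl(\frac1{x\log x}\Bigr),\qquad\partial_y\log U=O(x^{-3}).
\end{equation}

Now $Z_n=\pf_{f_n}\cdots\pf_{f_{j+1}}\rho_j(w_*)$. It follows that
$$\partial_{\ell_j}\log Z_n=\mathsf E\,\partial_x\log U(z_{j-1}),\qquad\partial_{\phi_j}\log Z_n=-\mathsf E\,\partial_y\log U(z_{j-1}).$$
Here $x=\ell_j+\log|z_j|\ge\ell_j-C$, so $|1/x-1/\ell_j|\le C|\log|z_j||/\ell_j^2$. By \eqref{tight}, $\mathsf E|\log|z_j||\le C\beta_j$. The variable $\beta_j$ has bounded mean and does not involve $\eta_j$. Thus, by \eqref{U}, the derivatives of $\E(\log Z_n\mid\eta_j=\eta)$ satisfy the asserted estimates uniformly in $j\le n$. By \eqref{tele} and \eqref{cauchy}, their averages over $j$ converge to the derivatives of $\Phi$ as $n\to\infty$.
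\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
Put $s=r-|a|$ and $L=\log(1/|s|)$. Parametrize the boundary circle by $\eta=a+re^{iu}$ with $|u-u_0|\le\pi$, where $u_0=\arg(-a)$. Then $|\eta|\asymp|s|+|u-u_0|$.

Let $\partial$ be the derivative in a constant direction $(\dot a,\dot r)$, and put $V(u)=\dot r+\re(\dot ae^{-iu})$. If $g$ is integrable and smooth off $0$, then for $s\ne0$
\begin{align*}
\partial\mu(g)&=-\frac{2\dot r}r\mu(g)+\frac1{\pi r}\int Vg\,du,\\
\partial^2\mu(g)&=c_1\,\mu(g)+\int c_2\,g\,du+\frac1{\pi r}\int V^2\,\partial_{\mathbf n}g\,du.
\end{align*}
Here $\partial_{\mathbf n}$ is the outer normal derivative, and $c_1(a,r)$ and $c_2(a,r,u)$ are smooth. The tangential derivative has been removed by integration by parts.

\emph{Regular terms.} Differentiate $\sum_n\mu^{\otimes n}(\Delta_n)$ at most twice, using Leibniz's rule. For each $n$ we get $O(n^2)$ terms. Call a term regular if it contains no $\partial_{\mathbf n}$. A regular term is the integral of $\Delta_n$, or of one of its $t$-derivatives, against copies of $\mu$ and at most two smooth densities on the circle.

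The function $\ell$ is bounded in $L^2$ for all these measures. So by \eqref{cauchy} the sum of the regular terms is continuous across $s=0$. Since $\int(1+|\ell|)|\eta|^{-1}du=O(L^2)$, the gradient of this sum in $(a,r,t)$ is $O(L^2)$ for $s\neq0$.

This description applies to $P$, $\partial P$, $\partial_tP$, $\partial\partial_tP$ and $\partial_t^2P$. For the remaining derivative,
$$\partial^2P=\text{regular terms}+\frac N{\pi r^2},\qquad N=\int V^2\,r\,\partial_{\mathbf n}\Phi\,du.$$
Put $k=r\,\partial_{\mathbf n}\log\eta=re^{iu}/\eta$. Then $\re k=\frac12+\frac{r^2-|a|^2}{2|\eta|^2}$. So $N=N_1+N_2$, where
$$N_1=-\int V^2\,\partial_\ell\Phi\,\frac{r^2-|a|^2}{2|\eta|^2}\,du,\qquad N_2=\int V^2\bigl(-\tfrac12\partial_\ell\Phi+\partial_\phi\Phi\,\im k\bigr)du.$$

\emph{The term $N_2$.} By Lemma \ref{infl}, its integrand is $O(1+|\eta|^{-1}\ell^{-3})$ near $\eta=0$. So $N_2$ is also defined for $s=0$. Move $(a,r,t)$ by a small distance $\e$ from a point with $s=0$. The arc $|u-u_0|\le\e^{1/4}$ contributes $O(|\log\e|^{-2})$ to both integrals. Off this arc, \eqref{cauchy} shows that the integrand is Lipschitz in $(a,r,t)$ with constant $C|\eta|^{-3}\le C\e^{-3/4}$. Hence $N_2$ changes by $O(|\log\e|^{-2})$.

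\emph{The term $N_1$.} The Poisson kernel $(r^2-|a|^2)/(2|\eta|^2)$ has integral $\pi\sgn s$. Its mass on $|u-u_0|>|s|L^2$ is $O(L^{-2})$. On the remaining arc $\ell\sim L$. As $\partial_\ell\Phi$ is bounded, Lemma \ref{infl} gives, uniformly as $s\to0$,
$$N_1=\frac{\pi(t-1)V(u_0)^2\sgn s}{L}+o(1/L).$$

Thus $P$ and its derivatives of order at most two extend continuously across the smooth hypersurface $s=0$. Hence $P$ is $C^2$, and so is $h$ by the Implicit Function Theorem. With subscripts denoting derivatives,
$$h_r=-P_r/P_t,\qquad h_{rr}=-(P_{rr}+2P_{rt}h_r+P_{tt}h_r^2)/P_t.$$
Take $\partial=\partial_r$, so that $V=1$, and follow the $C^1$ curve $r\mapsto(a_0,r,h(a_0,r))$ from $r_0$ to $r_0+s$. The regular terms change by $O(|s|L^2)$, and $N_2$ changes by $O(L^{-2})$. Only $N_1$ contributes at order $1/L$. This gives \eqref{sing}.
\end{proof}

\subsection{An upper bound}

\begin{prop}\label{three}
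If $|a|+r\le1/e$, then $h(a,r)\le3/2$.
\end{prop}

\begin{proof}
The function $\varphi(s)=\sqrt{1+s}/s$ is decreasing for $s>0$. Put $g(w)=\varphi(\log|w|)$. We claim that for $0<|\eta|\le1/e$ and $|w|>1$,
\begin{equation}\label{super}
\sum_{f_\eta(z)=w}|z|^{-3/2}g(z)\le g(w).
\end{equation}
The preimages have real part $x\ge1+\log|w|$, so
$$g(w)\ge\varphi(x-1)=\frac1{\sqrt x\,(x-1)}+\frac1{\sqrt x}.$$
They can be numbered so that the $j$-th has $|\im z|\ge\pi j$, for $j\ge0$. We have
$$\frac s{1-e^{-s}}\ge1+\frac s2\ge\sqrt{1+s},$$
whence $\varphi(\log x)\le x/(x-1)$. So the term $j=0$ is at most $1/(\sqrt x(x-1))$.

The other terms add up to at most $\varphi(\frac12\log(x^2+\pi^2))\,\Sigma$, where $\Sigma=\sum_{j\ge1}(x^2+\pi^2j^2)^{-3/4}$. Now
$$\Sigma\le\sum_{j\ge1}(\pi j)^{-3/2}<0.47,\qquad\sqrt x\,\Sigma\le\frac1\pi\int_0^\infty\frac{dv}{(1+v^2)^{3/4}}<0.84.$$
After multiplication by $\sqrt x$, these terms total at most $0.47\sqrt2\,\varphi(1)<1$ if $x\le2$, and at most $0.84\,\varphi(1.3)<1$ if $x\ge2$. This proves \eqref{super}.

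The unit disk is invariant, so an orbit in the Julia set satisfies $\re z_n\ge\ell_{n+1}>1$. By the Borel--Cantelli lemma and the law of large numbers, almost surely $\ell_{n+1}\ge1+n^{-2}$ and $\ell_1\cdots\ell_n\ge e^{cn}$ for all large $n$. If $|F_n(z)|>1$, then $|DF_n(z)|\ge\ell_1\cdots\ell_n$.

Cover $\{1+n^{-2}\le|w|\le M\}$ by $O(n^4)$ disks of radius $n^{-2}/2$ centered in this set. At the centers $g=O(n^2)$. Consider those pullbacks under $F_n$ that meet $\{|z|\le M\}$; on them $g$ is bounded below. Let $t>3/2$. By Koebe's theorem and the $n$-th iterate of \eqref{super}, the $t$-th powers of their diameters have sum $O(n^6e^{-c(t-3/2)n})$. This is summable, so $\HD(\J_r)\le t$ as in Theorem \ref{bowen}.
\end{proof}

\subsection{Above the critical radius}

\begin{prop}\label{chaos}
Suppose that no point has a bounded $\Gamma_{a,r}$-orbit. Then almost surely $\J=\C$ and $\J_r$ has full Lebesgue measure.
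\end{prop}

\begin{proof}
Fix $z_0$, and consider the forward Markov chain $z_n=x_n+iy_n=F_n(z_0)$. Given the past, $z_n$ is uniform in the disk with center $ae^{z_{n-1}}$ and radius $re^{x_{n-1}}$. This radius is at least $r|z_n|/A$, where $A=|a|+r$. Put
$$S^\pm=\{x+iy:\ \pm\cos(y+\arg a)>0\},$$
with $\arg0=0$. If $z_{n-1}\in S^\pm$, the center has $\pm\re\ge0$.

A vertical chord of length at least $2\pi$ has at least a third of its length in each of $S^+$ and $S^-$. In a disk of radius $\varrho$, the shorter vertical chords cover a proportion $O(\varrho^{-3})$ of the area. So we can fix $k_0\ge2$ and $p>0$ such that, with $\mathcal G=S^+\cap\{x>k_0\}$, the following holds.
\begin{itemize}
\item[(a)] If $x_{n-1}>k_0$, then each of the events $z_n\in S^\pm$ has conditional probability at least $\frac14$.
\item[(b)] If $z_{n-1}\in\mathcal G$, then with conditional probability at least $p$ we have $z_n\in\mathcal G$ and $x_n\ge\frac r2e^{x_{n-1}}\ge x_{n-1}^2$.
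\end{itemize}

\emph{Step 1: recurrence.} If $x_0\le k_0$, then $|z_1|\le Ae^{k_0}$. Otherwise, with probability at least $\frac18$, we have $z_1\in S^-$ and $x_2\le0$, so that $|z_3|\le A$. By the Markov property, $\liminf|z_n|<\infty$ almost surely.

\emph{Step 2: reaching the far right.} The chain depends on $z_0$ only through $w=e^{z_0}$, and we also allow $w=0$. By hypothesis, from every $w$ some word leads to a point with arbitrarily large real part. The disk containing this point is then large as well, so it meets the open set $\mathcal G$.

Use compactness of $\{|w|\le e^{k_0}\}$, and (a) for the other starting points. We obtain $N$ and $q>0$ such that, from any starting point, the chain enters $\mathcal G$ within $N$ steps with probability at least $q$.

Let $\tau=\tau_k$ be the first $n$ with $x_n\ge k$, and let $j=\lceil\log_2\log_2k\rceil$. By (b), $\PP(\tau\le N+j)\ge qp^j$ from any starting point. Since $p^j$ is at least a fixed negative power of $\log k$, we get $\PP(\tau\le k)\to1$ as $k\to\infty$.

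\emph{Step 3: large derivatives.} Let $k$ be large. At time $\tau$ the disk has radius at least $rk/A$. So the probability that $\tau\le k$ and $z_\tau$ lies on a vertical chord shorter than $2\pi$ is $O(k\cdot k^{-3})$. The event $\tau=n$ and the chord are determined by $z_0,\dots,z_{n-1},x_n$. Given these, $z_n$ is uniform on the chord. Thus $\tau\le k$ and $z_\tau\in\mathcal G$ with probability at least $\frac13-o(1)$.

Let $E_k$ be the event that this happens, that the next five steps are as in (b), and that $|\eta_j|\ge e^{-k}$ for all $j\le k$. Then $\PP(E_k)\ge p^5/3-o(1)$.

We have $F_n'(z_0)=z_1\cdots z_n$ and $\log|z_j|=\log|\eta_j|+x_{j-1}$. On $E_k$, therefore, $\log|z_j|\ge-k-Ae^k$ for $1\le j\le\tau$. Moreover $|z_{\tau+1}|,|z_{\tau+2}|\ge1$, and $\log|z_{\tau+3}|\ge\log\frac r2+(\frac r2e^k)^2$. Consequently, for large $k$,
\begin{equation}\label{big}
|F'_{\tau+3}(z_0)|\ge k\quad\text{and}\quad|z_{\tau+5}|\ge k\qquad\text{on }E_k.
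\end{equation}

\emph{Step 4: non-normality.} Suppose that infinitely many $E_k$ occur and that $(F_n)$ is normal near $z_0$. Along a subsequence, $F_{\tau+5}\to\infty$ uniformly on a disk about $z_0$. Hence $\re F_{\tau+4}>0$ on this disk. Schwarz's lemma gives $|F'_{\tau+4}(z_0)|\le C|z_{\tau+4}|$, that is, $|F'_{\tau+3}(z_0)|\le C$. This contradicts \eqref{big}.

So $\PP(z_0\in\J)\ge p^5/3$ for every $z_0$. By the Markov property, the same bound holds conditionally on $\eta_1,\dots,\eta_n$. L\'evy's zero-one law gives $\PP(z_0\in\J)=1$. Applying this to a countable dense set gives $\J=\C$ almost surely. Step 1 and Fubini's theorem complete the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Suppose that some $z$ has a bounded orbit $O=\Gamma_{a,r}(z)$. This set is forward invariant. It is open, being a union of disks $e^{z'}\D(a,r)$.

If $r\ge|a|$, then $0\in\overline O$. So the orbit of $0$ is bounded, contrary to $r>r_c(a)$. If $\D(a,r)$ contains a real $\eta>1/e$, then $O$ lies in the Fatou set of $f_\eta$. But the Julia set of $\eta e^z$ is the whole plane for every $\eta>1/e$; see \cite{Mi} for $\eta=1$ and \cite{BR,De} in general. Hence there is no bounded orbit, and Proposition \ref{chaos} applies.
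\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The unit disk is invariant under $f_\eta$ when $|\eta|\le1/e$. For real $\eta>1/e$, the orbit of $0$ tends to infinity. Thus $r_c(a)=\max\{1/e-a,0\}$ for $a\ge0$. Assertions (1) and (2) follow from Theorem \ref{B}(1) and (2), the coefficient in \eqref{sing} being positive because $h_0>1$. Assertion (3) follows from Proposition \ref{three} and Theorem \ref{B}(3).
\end{proof}

\end{document}
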